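# A universal finite type invariant of homology equivalences to spherical 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Levine filtered the space spanned by $\mathbb Z\pi$-homology equivalences to a 3-manifold $N$ with vanishing surgery obstruction. They showed that the graded quotients are spanned by $\pi$-decorated trivalent graphs. We prove that their map from graphs is an isomorphism over $\mathbb Q$, in every degree, for every spherical $N$. We also prove the conjecture of Kodani and Watanabe on $\Theta$-invariants, with its normalising constant made explicit. In particular, both of their upper bounds are equalities.

## 1. Introduction

Let $N$ be a closed connected oriented 3-manifold with $\pi_2N=0$, and let $\pi=\pi_1N$. A *$\mathbb Z\pi$-homology equivalence* is a degree one map $f\colon M\to N$ from a closed oriented 3-manifold that induces an isomorphism on the homology of the $\pi$-covers. Let $\mathcal H(N)$ be the set of these maps, up to homotopy and diffeomorphism of the source. Let $\mathcal K(N)\subset\mathcal H(N)$ be the subset on which the surgery obstruction of [GL] vanishes.

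A Y-link $Y=Y_1\cup\dots\cup Y_r\subset M$ is *null* if $f$ sends its leaves to null-homotopic loops. Surgery on the components indexed by $I\subset\{1,\dots,r\}$ then gives a $\mathbb Z\pi$-homology equivalence $f_I\colon M_I\to N$, equal to $f$ away from $Y$. Put
$$[f,Y]=\sum_I(-1)^{|I|}f_I .$$
Let $\mathcal F_m(N)$ be the $\mathbb Q$-span of the $[f,Y]$ with $f\in\mathcal K(N)$ and $r\ge m$, and let $\mathcal G_m(N)=\mathcal F_m(N)/\mathcal F_{m+1}(N)$. Let $\mathcal A_m(\pi)$ be the $\mathbb Q$-vector space of $\pi$-decorated trivalent graphs with $m$ vertices (see §2).

### Previous results

Garoufalidis and Levine [GL, Theorem 2] proved that surgery along graphs defines a surjection
$$\psi_m\colon\mathcal A_m(\pi)\to\mathcal G_m(N).$$
For $N=S^3$ it is an isomorphism, by work of Le [Le]; see also [GGP, KT, L]. The preprint [Wa] concerns $N=T^3$.

For spherical $N$, the best results I know are those of Kodani and Watanabe [KW], which concern $m=2$. Let $\varepsilon\colon\mathbb C\pi\to\mathbb C$ be the augmentation. For $W=\mathbb C\pi$ or $W=\operatorname{Ker}\varepsilon$, put
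$$\mathcal A_\Theta(W)=\big((\operatorname{Sym}^3W)_{\pi\times\pi}\big)^{\mathbb Z_2},$$
where $\mathbb Z_2$ acts by inversion. Then $\mathcal A_2(\pi)\otimes\mathbb C\cong\mathcal A_\Theta(\mathbb C\pi)$ [KW, Proposition 1.8]. Let $q$ be the projection of this space onto $\mathcal A_\Theta(\operatorname{Ker}\varepsilon)$.

Kodani and Watanabe construct an invariant $\widehat Z_\Theta\colon\mathcal H(N)\to\mathcal A_\Theta(\operatorname{Ker}\varepsilon)$. They show that $\varpi\mapsto\varpi\circ\widehat Z_\Theta$ maps $\mathcal A_\Theta(\operatorname{Ker}\varepsilon)^*$ onto the span $\mathcal I_\Theta(N)$ of the $\Theta$-invariants of acyclic local systems on $N$. They also compute the right-hand sides of the resulting bounds
$$\dim\mathcal I_\Theta(N)\le\dim\mathcal A_\Theta(\operatorname{Ker}\varepsilon),\qquad \dim\mathcal G_2(N)\le\dim\mathcal A_\Theta(\mathbb C\pi).\tag{1}$$

Their Conjecture 1.7 states that $\widehat Z_\Theta$ has type 2, that $\widehat Z_\Theta\circ\psi_2$ is the projection, and that the first bound is an equality. Even this conjecture would not determine $\mathcal G_2(N)$.

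### New results

**Theorem A.** *If $N$ is a spherical 3-manifold, then $\psi_m\colon\mathcal A_m(\pi)\to\mathcal G_m(N)$ is an isomorphism for every $m\ge1$.*

This follows from the case $G=\pi$ of the next theorem, in which $N$ need not be spherical.

**Theorem B.** *Let $\pi\to G$ be an epimorphism onto a finite group such that the associated cover of $N$ is a rational homology sphere. For each even $m\ge2$ there is an invariant $Z_m\colon\mathcal H(N)\to\mathcal A_m(G)\otimes\mathbb R$ with the following property. For every $f\in\mathcal H(N)$ and every null Y-link $Y$ with $r\geq m$ components,*
$$Z_m[f,Y]=\begin{cases}\langle Y\rangle& r=m,\\ 0& r>m.\end{cases}$$
*Here $\langle Y\rangle\in\mathcal A_m(G)$ is the contraction (2) of the equivariant linking numbers of the leaves.*

**Theorem C.** *Let $N$ be spherical with $\pi\neq1$.*

1. *The invariant $\widehat Z_\Theta$ vanishes on $\mathcal F_3(N)$.*
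2. *We have $\widehat Z_\Theta\circ\psi_2=2q$.*
3. *The map $\mathcal A_\Theta(\operatorname{Ker}\varepsilon)^*\to\mathcal I_\Theta(N)$ is an isomorphism.*

This is the Kodani–Watanabe conjecture, up to the constant in part 2. The sign of that constant depends on the convention for clasps, fixed in §2. The factor 2 appears because we identify a theta graph with the mean of a $\mathbb Z_2$-orbit rather than its sum.

By Theorems A and C, **both bounds in (1) are equalities**. The formulas of [KW, Theorem 3] therefore give exact dimensions for all spherical manifolds. Here are examples, where $p_3(k)$ counts partitions of $k$ into at most three parts.

| $\pi$ | $\dim\mathcal G_2(N)$ | $\dim\mathcal I_\Theta(N)$ |
|---|---|---|
| cyclic of order $k$ | $p_3(k)$ | $p_3(k-3)$ |
| binary tetrahedral | 15 | 10 |
| binary octahedral | 35 | 27 |
| binary icosahedral | 65 | 56 |

### Method and credit

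The table shows that the $\Theta$-invariants of acyclic local systems miss part of $\mathcal G_2(N)$. We use the whole regular representation, which is not acyclic. The usual remedy is to send one point to infinity, but a free action fixes no point of the cover. We therefore use a non-closed propagator, as in [AS, BC, CM]. Its differential produces error terms in Stokes' formula. The main step, in §4, cancels all of them with finitely many correction graphs. We then show that these corrections do not contribute to the surgery formula.

The integrals and the vanishing argument in §5 go back to Kontsevich [Ko]. The complex in §4 is a group-decorated variant of that of Campos and Willwacher [CW]. The treatment of bivalent vertices adapts a standard graph homology argument; see [Wi]. The localisation in §6 follows the strategy of Kuperberg–Thurston [KT] and Lescop [L].

## 2. Graphs and Y-links

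Fix $G$ as in Theorem B and an even $m\geq2$. For $f\colon M\to N$ in $\mathcal H(N)$, let $X\to M$ be the induced $G$-cover. A $\mathbb Z\pi$-homology equivalence induces isomorphisms with coefficients in any $\pi$-module. So $X$ and $M=X/G$ are rational homology spheres. Homology has real coefficients unless stated otherwise.

**Graphs.** Order the set of half-edges $\{1,\dots,m\}\times\{1,2,3\}$ lexicographically. A *matching* $\mu$ is a set of triples $(s,s',g)$ with $g\in G$, such that the pairs $\{s,s'\}$ partition the half-edges. We identify $(s,s',g)$ with $(s',s,g^{-1})$. A matching describes a vertex-oriented trivalent graph with labelled edges. Loops and disconnected graphs are allowed.

The space $\mathcal A_m(G)$ is spanned over $\mathbb Q$ by symbols $[\mu]$, with these relations.

* Renumbering the vertices does not change $[\mu]$.
* *AS.* Exchanging two half-edges at a vertex changes the sign.
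* *Holonomy.* For $(c_i)\in G^m$, one may replace the label $g$ of each edge from $i$ to $j$ by $c_igc_j^{-1}$.
* *IHX.* If $((1,3),(2,1),1)\in\mu$, then $[\mu]+[\lambda\mu]+[\lambda^2\mu]=0$. Here $\lambda$ cyclically permutes $(1,1),(1,2),(2,2)$.

This space is finite-dimensional. By AS, a graph with a loop labelled 1 is zero.

**Y-surgery.** We use the following standard facts; see [GGP], [AL] and [L, §18.4]. A regular neighbourhood $A$ of a Y-graph is a handlebody of genus three. Orient and cyclically order the leaves $z_1,z_2,z_3$ using an orientation of the framing surface. They form a basis of $H_1(A)$.

* **(Y1)** Y-surgery is surgery on a six-component link in $A$, consisting of the leaves and a 0-framed Borromean link lying in a ball. The result $A'$ is a handlebody with $\partial A'=\partial A$. The maps from $H_1(\partial A;\mathbb Z)$ to $H_1(A;\mathbb Z)$ and to $H_1(A';\mathbb Z)$ have the same kernel.
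* **(Y2)** For $T=A\cup-A'$ we have $H_1(A)\cong H_1(T)$. The basis $\xi_1,\xi_2,\xi_3$ of $H^1(T)$ dual to the leaves satisfies $\int_T\xi_1\xi_2\xi_3=\pm1$. The sign is the same for all Y-graphs.

If $Y$ is null, the neighbourhood $A_i$ of $Y_i$ lifts to $X$. Choose a lift $B_i$, with leaves $z_{(i,1)},z_{(i,2)},z_{(i,3)}$. When $Y$ has $m$ components, define
$$\langle Y\rangle=\sum_\mu \operatorname{lk}(\mu)\,[\mu],\qquad \operatorname{lk}(\mu)=\prod_{(s,s',g)\in\mu}\operatorname{lk}_X(z_s,gz_{s'}).\tag{2}$$

Given $\mu$, choose points $p_1,\dots,p_m\in X$ in distinct orbits. Embed the graph of $\mu$ in $M$ as an oriented ribbon graph, so that an edge from $i$ to $j$ labelled $g$ lifts to a path from $p_i$ to $gp_j$. Break each edge with a small Hopf clasp of linking number $+1$. This gives a null Y-link $Y_\mu$. Each lifted leaf links only its partner, so
$$\langle Y_\mu\rangle=[\mu].\tag{3}$$
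For $f=\mathrm{id}$ and $G=\pi$, the class of $[f,Y_\mu]$ is $\psi_m[\mu]$. We take this as our sign convention for $\psi_m$.

## 3. Propagators

Let $X$ be any oriented rational homology sphere. Let $C(X)$ be the real oriented blow-up of $X^2$ along the diagonal $\Delta$. The direction from $x$ to $y$ identifies $\partial C(X)$ with the sphere bundle of $TX$. A positively oriented framing $\tau$ thus gives a map $\partial C(X)\to S^2$. Let $\theta_\tau$ be the pull-back of the rotation-invariant form of area one.

Let $v$ be a 3-form with $\int_Xv=1$. A *propagator* for $(\tau,v)$ is a smooth 2-form $\omega$ on $C(X)$ such that
$$d\omega=v(x)-v(y),\qquad \omega|_{\partial C(X)}=\theta_\tau,\qquad \omega(y,x)=-\omega(x,y).\tag{4}$$
Restriction of a form always means pull-back. We call $\omega$ *normalised* if the fibre integral
$$\beta(x)=\int_y\omega(x,y)\,v(y)$$
vanishes.

A *path* of propagators is a form on $[0,1]\times C(X)$ satisfying (4). In this case $\tau$ may depend on the parameter $t$, and $v$ is a closed 3-form on $[0,1]\times X$ with integral one on each slice. Normalised paths are defined by the same condition.

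**Lemma 3.1.** *If $\omega$ is a propagator or a path, then $\omega^\sharp=\omega-\beta(x)+\beta(y)$ is a normalised one for the same $(\tau,v)$.*

*Proof.* Stokes' formula along the fibre gives $d\beta=v\pm v$. The first term comes from $d\omega$ and the second from the boundary sphere. Since $\int_Xd\beta=0$, the terms cancel. So $\omega^\sharp$ satisfies (4). The 5-form $\beta(y)v(y)$ is zero, so $\int_y\omega^\sharp\, v(y)=\beta-\beta=0$. ∎

When $G$ acts freely on $X$ preserving orientation, we call $\omega$ *invariant* if $\tau$, $v$ and $\omega$ are all $G$-invariant. The action on $C(X)$ is the diagonal one.

**Lemma 3.2.**

1. *Normalised propagators exist for every $(\tau,v)$. They can be chosen invariant if $\tau$ and $v$ are invariant.*
2. *For disjoint closed curves $z,z'$ we have $\int_{z\times z'}\omega=\operatorname{lk}(z,z')$.*
3. *Two invariant normalised propagators whose framings are homotopic on $X/G$ are joined by a sequence of invariant normalised paths.*

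*Proof.* Forms that restrict to zero on the boundary compute $H^*(C(X),\partial C(X))=H^*(X^2,\Delta)$. This is zero in degree 2. In degree 3 it is spanned by $v(x)-v(y)$.

(1) Extend $\theta_\tau$ to any 2-form. Its differential is a relative cocycle. After subtracting a relative form, we get an extension $\omega$ with $d\omega=c\,(v(x)-v(y))$. Stokes' formula on a fibre of $(x,y)\mapsto x$ gives $c=1$. Now antisymmetrise, average over $G$ if required, and apply Lemma 3.1.

(2) Let $\Sigma$ be a rational 2-chain bounded by $z'$ and transverse to $z$. Apply Stokes' formula to the blow-up of $z\times\Sigma$. The form $d\omega$ vanishes there for degree reasons. Each point of $z\cap\Sigma$ gives a boundary sphere and contributes its intersection sign, as in Gauss's formula.

(3) A homotopy of framings gives a closed form on $[0,1]\times\partial C(X)$. Write it as $\theta_{\tau_0}+d\zeta$, with $\zeta=0$ at $t=0$. Extend $\zeta$ to $[0,1]\times C(X)$, keeping this property. Then $\omega_0+d\zeta$, after antisymmetrising, averaging and normalising, is a path from $\omega_0$ to a propagator for $\tau_1$.

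We may thus assume $\tau_0=\tau_1$. Write $v_1-v_0=d\alpha$ with $\alpha$ invariant. The form $\omega_1-\omega_0-\alpha(x)+\alpha(y)$ is a relative 2-cocycle. It therefore equals $d\eta$ for a relative form $\eta$. Take the forms
$$v_0+d(t\alpha),\qquad \omega_0+d\big(t(\alpha(x)-\alpha(y)+\eta)\big)$$
with the following adjustment of degrees in the second: since $\alpha$ is a 2-form and $\eta$ a 1-form, the path is
$$\omega=\omega_0+t\big(\alpha(x)-\alpha(y)\big)+d(t\eta).$$
With $v=v_0+d(t\alpha)$, it satisfies $d\omega=v(x)-v(y)$. It has the required boundary value, and its ends are $\omega_0$ and $\omega_1$. Antisymmetrising, averaging and normalising leave the ends unchanged. ∎

## 4. A graph cocycle

This section is purely algebraic.

### The complex

Let $R_n$ be the graded commutative real algebra with generators $u_i$ of degree 3 and $w_{ij}^g$ of degree 2, for $1\le i,j\le n$ and $g\in G$. The relations and the differential are
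$$w_{ij}^g=-w_{ji}^{g^{-1}},\qquad dw_{ij}^g=u_i-u_j,\qquad du_i=0 .$$
In particular $w_{ii}^1=0$. We view a monomial as a graph on $\{1,\dots,n\}$. A factor $w^g_{ij}$ is an edge from $i$ to $j$ labelled $g$. A factor $u_i$ is a *mark* at $i$. A loop counts twice towards the valence.

The group $G^n$ acts by $w_{ij}^g\mapsto w_{ij}^{c_igc_j^{-1}}$. The symmetric group $\mathfrak S_n$ acts by renumbering, multiplied by the sign of the permutation. Put
$$\mathcal R=\bigoplus_{n\ge1}(R_n)_{G^n\rtimes\mathfrak S_n}.$$

Let $e=w_{ij}^g$, with $i\ne j$, be a factor of a monomial $\Gamma$. Define $\Gamma/e$ as follows. Act by $g$ at the vertex $j$, so that $e$ has label 1. Delete $e$, replace the index $j$ by $i$, and renumber the remaining vertices in order. Put
$$\partial\Gamma=\sum_{e=w^g_{ij},\ i\ne j}(-1)^j\,\Gamma/e ,$$
where the sum runs over the non-loop edges of $\Gamma$.

**Lemma 4.1.** *The maps $d$ and $\partial$ are well defined on $\mathcal R$. They satisfy $d^2=\partial^2=0$ and $d\partial=\partial d$.*

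*Proof.* The claims about $d$ alone are clear.

The sign $(-1)^j$ is minus the sign of the permutation moving $j$ to the first place. So each term of $\partial$ is compatible with renumbering. It is also compatible with $G^n$. Suppose $i<j$ and write $e$ as $-w_{ji}^{g^{-1}}$. The merged vertex then has position $j-1$ instead of $i$. The resulting sign is $-(-1)^i(-1)^{j-1-i}=(-1)^j$, as before. Hence $\partial$ is well defined.

If two edges can be contracted in succession, they can be oriented with distinct heads. The two orders of contraction remove these heads in opposite orders, so they have opposite signs. Thus $\partial^2=0$.

Finally, $\partial=\sum_{i<j,\,g}(-1)^j s_{ij}^g\circ(\partial/\partial w_{ij}^g)$, where $s_{ij}^g\colon R_n\to R_{n-1}$ is the substitution homomorphism described above. Both factors commute with $d$, as one checks on generators. ∎

Call a vertex *idle* if it is bivalent and unmarked. Call a graph *admissible* if all its valences are at least 2 and each component has a non-idle vertex. Let $\mathcal C\subset\mathcal R$ be the span of the admissible graphs. Let $p\colon\mathcal R\to\mathcal C$ be the projection that kills all other graphs. Put $\delta=pd$ on $\mathcal C$.

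**Lemma 4.2.** *We have $\partial\mathcal C\subset\mathcal C$. On $\mathcal C$ we have $\delta^2=0$ and $\delta\partial=\partial\delta$.*

*Proof.* If all valences are at least 2, they remain so after a contraction. The merged vertex is then idle exactly when both ends were idle. Hence $\partial\mathcal C\subset\mathcal C$.

Deleting a non-loop edge from an inadmissible graph leaves it inadmissible. So $pdp=pd$, and $\delta^2=0$.

By Lemma 4.1, it remains to show that $p\,\partial(1-p)d\Gamma=0$ for admissible $\Gamma$. Each term of $(1-p)d\Gamma$ has a univalent vertex or a component consisting of idle vertices. Such a component survives every contraction. A univalent vertex disappears only if its edge is contracted.

So every surviving term arises by deleting one edge at a bivalent vertex $j$ of $\Gamma$ and contracting the other. Group these terms by the pair of edges involved, and write
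$$\Gamma=w_{aj}^g\,w_{bj}^{g'}\,u_j^\kappa\,Q ,\tag{5}$$
where $\kappa\in\{0,1\}$ and $Q$ does not involve $j$. The two choices of deleted edge contribute
$$(-1)^j\big((u_a-u_b)u_b^\kappa+(u_b-u_a)u_a^\kappa\big)Q .$$
For $\kappa=0$ this is zero. For $\kappa=1$ it is a multiple of $(u_a-u_b)^2=0$. ∎

Let $\mathcal S\subset\mathcal C$ be the span of the admissible graphs with at least one idle vertex.

**Lemma 4.3.** *Both $\delta$ and $\partial$ preserve $\mathcal S$, and the complex $(\mathcal S,\partial)$ is exact.*

*Proof.* Let $j$ be idle. Deleting an edge at $j$ gives an inadmissible graph, and deleting any other edge leaves $j$ idle. So $\delta\mathcal S\subset\mathcal S$.

In the notation (5), the contractions of the two edges at $j$ add up to
$$(-1)^j\big(w_{ba}^{g'g^{-1}}+w_{ab}^{gg'^{-1}}\big)Q=0.\tag{6}$$
All other contractions leave $j$ idle. So $\partial\mathcal S\subset\mathcal S$.

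Filter $\mathcal C$ and $\mathcal S$ by the number of non-idle vertices. The filtration is exhaustive and bounded below. So it suffices to prove that the associated graded complex of $\mathcal S$ is exact. Its differential contracts only edges with an idle end.

Every admissible graph is a subdivision of its *core*. The core is obtained by erasing the idle vertices and multiplying the labels along each resulting edge. The graded differential preserves the core, up to isomorphism and holonomy.

Fix a core, and order and orient its edges. Up to holonomy, a subdivision is given by the number $k_e\geq0$ of idle vertices on each edge $e$. Number these vertices consecutively, edge by edge. By (6), the $k_e+1$ contractions along a subdivided edge give the same graph with alternating signs. The subdivisions therefore form the tensor product complex $\bigotimes_eL$, up to an overall sign. Here $L$ has basis $\ell_0,\ell_1,\dots$ and
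$$\partial\ell_k=\pm\ell_{k-1}\ \text{ for even }k\ge2,\qquad \partial\ell_k=0\ \text{ otherwise}.\tag{7}$$

Thus $L$ is the direct sum of $\mathbb R\ell_0$ and an exact complex. It follows that the summand of $\bigotimes_eL$ in which some $k_e>0$ is exact. The corresponding summand of the graded complex of $\mathcal S$ is its space of coinvariants under the finite group of symmetries of the core. Taking coinvariants of a finite group is exact over $\mathbb R$. ∎

### The cocycle

For a matching $\mu$, list its ordered pairs $(s,s')$ one after another. Let $\operatorname{sgn}\mu$ be the sign of this ordering of the half-edges. Put
$$\Gamma_\mu=\operatorname{sgn}\mu\prod_{((i,a),(j,b),g)\in\mu}w_{ij}^g,\qquad 
\gamma_0=\frac1{m!\,6^m|G|^m}\sum_\mu\Gamma_\mu\otimes[\mu].\tag{8}$$
Reversing a pair changes two signs, so $\Gamma_\mu$ is well defined.

Permuting the half-edges at a vertex multiplies $\Gamma_\mu$ and $[\mu]$ by the same sign. An element $\sigma\in G^m\rtimes\mathfrak S_m$ sends $\Gamma_\mu$ to $\Gamma_{\sigma\mu}$, because exchanging two vertices is an odd permutation of half-edges. Also $[\sigma\mu]=[\mu]$. Hence the sum (8) is already $G^m\rtimes\mathfrak S_m$-invariant in $R_m\otimes\mathcal A_m(G)$.

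**Proposition 4.4.** *There are $\gamma_1,\dots,\gamma_{m/2}\in\mathcal S\otimes\mathcal A_m(G)$ with $\partial\gamma_k=-\delta\gamma_{k-1}$, such that $\gamma=\gamma_0+\dots+\gamma_{m/2}$ satisfies*
$$(\delta+\partial)\gamma=0 .$$
*Each graph in $\gamma_k$ has $3m/2$ edges, $m$ unmarked vertices and $k$ marked vertices.*

*Proof.* We first show that $\partial\gamma_0=0$. By the symmetries above, $\partial\gamma_0$ is a multiple of $\sum(\Gamma_\mu/e)\otimes[\mu]$, summed over the matchings that contain $e=((1,3),(2,1),1)$. The 3-cycle $\lambda$ is even, and it permutes half-edges that meet at one vertex after the contraction. So $\Gamma_{\lambda\mu}/e=\Gamma_\mu/e$, and the sum vanishes by IHX.

Next, $\delta\gamma_0\in\mathcal S\otimes\mathcal A_m(G)$. Indeed, $d$ deletes an edge between two unmarked trivalent vertices and marks only one of them. The other becomes idle.

Put $\gamma_{-1}=0$, and suppose that $\gamma_0,\dots,\gamma_k$ have been constructed. Then $\delta\gamma_k\in\mathcal S\otimes\mathcal A_m(G)$, and
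$$\partial\delta\gamma_k=\delta\partial\gamma_k=-\delta^2\gamma_{k-1}=0.$$
Lemma 4.3 gives $\gamma_{k+1}\in\mathcal S\otimes\mathcal A_m(G)$ with $\partial\gamma_{k+1}=-\delta\gamma_k$.

Grade graphs by their numbers of edges, unmarked vertices and marked vertices. Then $\partial$ has degree $(-1,-1,0)$ and $\delta$ has degree $(-1,-1,1)$. So we can choose $\gamma_k$ of degree $(3m/2,m,k)$. An admissible graph has at least as many edges as vertices. Hence $\gamma_k=0$ for $k>m/2$. ∎

Fix such a $\gamma$. The choice involves only $G$ and $m$.

## 5. The invariant of framed manifolds

Return to the cover $X\to M$. Let $\tau$ be a framing of $M$, lifted to $X$. Let $\omega$ be an invariant normalised propagator for $\tau$.

Let $C_n(M)$ be the Fulton–MacPherson–Axelrod–Singer compactification of the configuration space of $n$ points in $M$ [AS, L]. It is a compact manifold with corners, and the maps that forget points are smooth. Its codimension one faces correspond to the subsets $S$ of at least two colliding points.

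Let $\widehat C_n$ be the pull-back to $C_n(M)$ of the covering $X^n\to M^n$, with the product orientation. The assignments
$$u_i\mapsto v(x_i),\qquad w_{ii}^1\mapsto0,\qquad w_{ij}^g\mapsto\omega(x_i,gx_j)\ \text{ otherwise}$$
define an algebra map from $R_n$ to the smooth forms on $\widehat C_n$. This map commutes with $d$.

Let $\Phi_\omega(\Gamma)$ be the integral of the top-degree part of the image of $\Gamma$. The group $G^n$ preserves the orientation, and $\mathfrak S_n$ acts on it by the sign. So $\Phi_\omega$ is defined on $\mathcal R$. For a path of propagators, integration over $[0,1]\times\widehat C_n$ similarly defines a functional $\widetilde\Phi$.

**Lemma 5.1.** *For an invariant normalised path from $\omega_0$ to $\omega_1$ and for $\Gamma\in\mathcal C$,*
$$\Phi_{\omega_1}(\Gamma)-\Phi_{\omega_0}(\Gamma)=\widetilde\Phi(\delta\Gamma+\partial\Gamma).$$

*Proof.* By Stokes' formula, the left side is $\widetilde\Phi(d\Gamma)$ plus the integral of $\Gamma$ over $[0,1]\times\partial\widehat C_n$.

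*The interior term.* We claim that $\widetilde\Phi(d\Gamma)=\widetilde\Phi(\delta\Gamma)$. Each inadmissible graph in $d\Gamma$ has one of three features, and each feature makes the integral vanish.

* An unmarked univalent vertex $j$. The integrand then has degree at most 2 in $x_j$.
* A marked univalent vertex $j$. The integral over $x_j$ is zero by normalisation. Fubini's theorem applies because the integrand is smooth on a compact manifold.
* A component made of $k$ idle vertices. The integrand has degree at most $2k<3k$ in these variables.

*The boundary term.* On a face, suitable translates of the points $x_i$, $i\in S$, collide in $X$. After acting by $G^n$, we may assume that the points $x_i$ themselves collide.

The framing identifies the open face with the product of a space of $n-|S|+1$ points and the space $F_S$. Here $F_S$ consists of the injections $S\to\mathbb R^3$ modulo translation and dilation, and $\dim F_S=3|S|-4$. Call an edge *short* if it has label 1 and both ends in $S$. A short edge gives the pull-back of the area form of $S^2$ under a direction map on $F_S$. Every other factor is pulled back from $[0,1]\times\widehat C_{n-|S|+1}$.

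So the face contributes only if the product of the short edges has nonzero integral over $F_S$. There must then be $(3|S|-4)/2$ short edges. In particular, some $j\in S$ meets at most two of them.

Suppose $|S|\ge3$.

* If $j$ meets at most one short edge, the form is pulled back from $F_{S\setminus j}\times S^2$. This space has smaller dimension than $F_S$.
* If $j$ meets two short edges with the same other end, their product is zero.
* If their other ends are $a\ne b$, use the involution $x_j\mapsto x_a+x_b-x_j$. It is defined off a set of measure zero. It preserves the form and reverses the orientation.

In each case the integral is zero.

Suppose $S=\{i,j\}$. The face contributes only if there is exactly one short edge $e=w_{ij}^1$. Move $x_j$ to the first place and use polar coordinates centred at $x_i$. The outward normal points towards $x_i$, so the oriented face is $(-1)^j\,S^2\times\widehat C_{n-1}$. Its contribution is $(-1)^j\widetilde\Phi(\Gamma/e)$.

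If there are several short edges, the corresponding terms of $\partial\Gamma$ also vanish, because they contain a loop labelled 1. The boundary term is therefore $\widetilde\Phi(\partial\Gamma)$. ∎

By Lemma 3.2, Proposition 4.4 and Lemma 5.1,
$$Z_m(f,\tau):=\Phi_\omega(\gamma)\in\mathcal A_m(G)\otimes\mathbb R$$
is independent of $v$ and $\omega$. It depends only on the oriented $G$-manifold $X$ and the homotopy class of $\tau$. In particular, it is unchanged by homotopies of $f$ and is natural under diffeomorphisms.

## 6. The surgery formula

Let $Y$ be a null Y-link with handlebodies $A_1,\dots,A_r$. A *compatible system of framings* consists of a framing $\tau$ of $M$ and framings $\tau_i'$ of the $A_i'$ that agree with $\tau$ near $\partial A_i$. It determines framings $\tau_I$ of all the $M_I$.

**Proposition 6.1.** *For a compatible system of framings, $\sum_I(-1)^{|I|}Z_m(f_I,\tau_I)$ equals $0$ if $r>m$ and $\langle Y\rangle$ if $r=m$.*

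Let $\mathcal L$ be the set of all lifts of the $A_i$ to $X$. If $B\in\mathcal L$ lifts $A_i$, let $B'$ be a copy of $A_i'$. For any $J\subset\mathcal L$, let $X_J$ be obtained by replacing $B$ with $B'$ for all $B\in J$. It is a framed rational homology sphere. Each $g\in G$ maps $X_J$ to $X_{gJ}$.

When $J$ consists of all lifts of the $A_i$ with $i\in I$, the manifold $X_J$ is the $G$-cover of $M_I$. This holds because $f_I=f$ outside the handlebodies and $\pi_1\partial A_i'\to\pi_1A_i'$ is onto. We also need non-invariant sets $J$, in order to treat loops.

Fix an invariant $v$ whose support is disjoint from all $B\in\mathcal L$. It defines a form on every $X_J$.

**Lemma 6.2.** *There are normalised propagators $\omega_J$ on the $X_J$, for this $v$, with the following properties.*

1. *For $B\notin J$, the forms $\omega_J$ and $\omega_{J\cup\{B\}}$ agree when both points lie in a small neighbourhood of $X_J\setminus\operatorname{int}B$.*
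2. *We have $g^*\omega_{gJ}=\omega_J$ for all $g\in G$.*

*Proof.* Start with a propagator $\omega$ on $X$.

*One handlebody.* Let $\omega'$ be a propagator on $X_{\{B\}}$. Let $U$ be the union of $X\setminus B$ and a thin collar of $\partial B$ in $B$, chosen open. It is a framed open subset of both $X$ and $X_{\{B\}}$. The difference $\omega'-\omega$ is a relative cocycle on the blow-up $C(U)$. So it defines a class in $H^2(U^2,\Delta)$.

This group injects into $H^2(U^2)$, because $H^1(U^2)\to H^1(\Delta)$ is onto. Alexander duality gives $H_2(U)=0$. So $H_2(U^2)$ is spanned by products $z\times z'$ of disjoint curves.

Such curves have the same linking number in $X$ and in $X_{\{B\}}$. Indeed, by (Y1), the part in $B$ of a chain bounded by $z'$ can be replaced by a chain in $B'$. By Lemma 3.2(2), the class of $\omega'-\omega$ is zero. Hence $\omega'-\omega=d\eta$ for a relative form $\eta$ on $C(U)$.

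Choose a function $\chi$ supported in $U$ and equal to 1 near $X\setminus\operatorname{int}B$. Put
$$\omega^B=\omega'-d\big(\chi(x)\chi(y)\eta\big).$$
This form satisfies the first two conditions of (4). It equals $\omega$ when both points are near $X\setminus\operatorname{int}B$.

*Two handlebodies.* Let $B\ne D$. Use $\omega^D$ near $\partial B'\times D'$ and $\omega^B$ near $B'\times\partial D'$. Both equal $\omega$ on the overlap. So they define a closed 2-form near the boundary of $B'\times D'$. The obstruction to a closed extension lies in
$$H^3\big(B'\times D',\partial(B'\times D')\big)\cong H_3(B'\times D')=0 .$$
Choose a closed extension $\omega^{BD}$ that agrees with the given form near the boundary.

*Assembly.* Define $\omega_J$ at $(x,y)$ according to which of the new handlebodies contain $x$ or $y$.

* If none does, use $\omega$.
* If only $B'$ does, use $\omega^B$.
* If $x\in B'$ and $y\in D'$ with $B\ne D$, use $\omega^{BD}$.

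The definitions agree near the interfaces. So $\omega_J$ is smooth. It satisfies property 1 and the first two conditions of (4).

Now antisymmetrise, replace $\omega_J$ by $|G|^{-1}\sum_g g^*\omega_{gJ}$, and apply Lemma 3.1. Each step preserves property 1. For the last step, this is because $v$ is supported away from the handlebodies. Property 2 holds after averaging and is preserved by normalising. ∎

Put $T_B=B\cup-B'$. For $B\ne D$, the four forms $\omega_J$ with $J\subset\{B,D\}$ glue to a closed form $\Omega_{BD}$ on $T_B\times T_D$. For $y\in X\setminus B$, the forms $\omega_\emptyset(\cdot,y)$ and $\omega_{\{B\}}(\cdot,y)$ glue to a closed form $\Omega_{B,y}$ on $T_B$. These forms are smooth if we give $T_B$ the smooth structure in which the common collar coordinate of $B$ and $B'$ is the square of a normal coordinate.

Write $z_a^B$ for the leaves in $B$, and $\xi_a^B$ for the dual basis of $H^1(T_B)$.

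**Lemma 6.3.** *Each $\Omega_{B,y}$ is exact, and*
$$[\Omega_{BD}]=\sum_{a,b}\operatorname{lk}_X(z_a^B,z_b^D)\;\xi_a^B\times\xi_b^D .$$

*Proof.* Let $F$ be a 2-cycle in $T_B$, and put $c(y)=\int_F\Omega_{B,y}$. The form $v(x)-v(y)$ vanishes on the product of $F$ with any path in $X\setminus B$. Since $X\setminus B$ is connected, Stokes' formula shows that $c$ is constant. Since $\omega_\emptyset$ and $\omega_{\{B\}}$ are normalised, $\int c(y)v(y)=0$. Hence $c=0$, which proves the first claim.

By the first claim and antisymmetry, $[\Omega_{BD}]$ lies in the Künneth summand $H^1(T_B)\otimes H^1(T_D)$. Its coefficients are its integrals over the tori $z_a^B\times z_b^D\subset B\times D$. These are given by Lemma 3.2(2). ∎

*Proof of Proposition 6.1.* Compute each $Z_m(f_I,\tau_I)$ with the propagator of Lemma 6.2, which is invariant by property 2. Split each integral according to which handlebody, if any, contains each vertex.

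Suppose that no vertex lies over $A_i$ or $A_i'$. For $i\notin I$, the terms for $I$ and $I\cup\{i\}$ then cancel, by property 1. Marked vertices lie in the support of $v$, and each graph of $\gamma$ has only $m$ unmarked vertices. So all terms cancel if $r>m$.

Let $r=m$. In each remaining term, exactly one unmarked vertex lies over each $A_i$ or $A_i'$. The alternating sum replaces the domain $B$ of this vertex by $B-B'=T_B$. An edge between unmarked vertices becomes a pull-back of some $\Omega_{BD}$. This includes a loop labelled $g\ne1$, for which the map is $x\mapsto(x,gx)\in T_B\times T_{gB}$.

*The terms $\gamma_k$ with $k\geq1$ contribute zero.* Each of their graphs has an edge at a marked vertex. If both ends of this edge are marked, or if it is a loop, the integrand vanishes for degree reasons. Otherwise, fix the positions of the marked vertices. We are left with the integral of a product of closed forms over a product of the closed manifolds $T_B$. One factor is a pull-back of some $\Omega_{B,y}$, which is exact. So the integral is zero.

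*The term $\gamma_0$.* There are $m!\,|G|^m$ ways to place its vertices in lifted handlebodies. They contribute equally, by the invariance of (8). So the total is
$$6^{-m}\sum_\mu[\mu]\int_{T_{B_1}\times\dots\times T_{B_m}}\Gamma_\mu .$$
We may omit the matchings with a loop labelled 1.

Replace each edge by its cohomology class from Lemma 6.3, and expand. A term assigns a leaf of $B_i$ to each half-edge at the vertex $i$. It vanishes unless this assignment is a permutation at each vertex, that is, an element $\sigma\in(\mathfrak S_3)^m$.

By (Y2), and since $m$ is even, the lexicographically ordered product of all the classes $\xi_a^{B_i}$ has integral one. Thus
$$\int\Gamma_\mu=\sum_\sigma\operatorname{sgn}(\mu)\operatorname{sgn}(\sigma\mu)\operatorname{lk}(\sigma\mu)=\sum_\sigma\operatorname{sgn}(\sigma)\operatorname{lk}(\sigma\mu).$$
By AS, $\operatorname{sgn}(\sigma)[\mu]=[\sigma\mu]$. The total is therefore $6^{-m}\sum_{\sigma,\mu}\operatorname{lk}(\sigma\mu)[\sigma\mu]=\langle Y\rangle$. ∎

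## 7. Removing the framing

The *Hirzebruch defect* of a framing $\tau$ of $M$ is the integer $h(\tau)=p_1(V,\tau)-3\operatorname{sign}V$. Here $V$ is any compact oriented 4-manifold bounded by $M$. We use two facts from [KM, §2, Theorems 2.5 and 2.6].

* The homotopy classes of framings that induce a given spin structure form a torsor over $\pi_3SO(3)=\mathbb Z$. A generator acts by a change inside a ball, and it changes $h$ by 4.
* Every framing of an integral homology sphere has $h\equiv2\pmod4$.

**Lemma 7.1.** *For any Y-link in $M$, every framing $\tau$ belongs to a compatible system with $h(\tau_I)=h(\tau)$ for all $I$.*

*Proof.* The framing induces a spin structure on $\partial A_i$, and so a quadratic form on $H_1(\partial A_i;\mathbb Z/2)$ [J]. The framing extends over a meridian disc exactly when this form vanishes on the boundary of the disc. By (Y1), it therefore extends over a complete system of meridian discs of $A_i'$. It extends over the remaining ball because $\pi_2SO(3)=0$. This gives $\tau_i'$.

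Let $V_I$ be the trace of the surgery from $M$ to $M_I$. Both ends are rational homology spheres, so its intersection form is nondegenerate of rank $6|I|$. The Borromean components span an isotropic subspace of rank $3|I|$. Hence $\operatorname{sign}V_I=0$.

Away from the handlebodies, $V_I$ is a product, and the framing extends over it. Its relative Pontryagin number is thus a sum of local terms:
$$h(\tau_I)-h(\tau)=\sum_{i\in I}c_i ,\tag{9}$$
where $c_i$ depends only on the framings of $A_i$ and $A_i'$.

Embed $A_i$ in $S^3$, twisting its handles so that $\tau|_{A_i}$ extends to $S^3$. Y-surgery on $S^3$ gives an integral homology sphere. Applying (9) there shows that $c_i\equiv0\pmod4$. We can therefore change $\tau_i'$ inside a ball to make $c_i=0$. ∎

*Proof of Theorem B.* Let $\mathcal T(M)$ be the set of homotopy classes of framings with $0\le h\le3$. It has one element for each spin structure. Define
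$$Z_m(f)=\frac1{|\mathcal T(M)|}\sum_{\tau\in\mathcal T(M)}Z_m(f,\tau).$$
By §5, this is a function on $\mathcal H(N)$.

Given a null Y-link, apply Lemma 7.1 to a representative of each element of $\mathcal T(M)$. This gives maps $\mathcal T(M)\to\mathcal T(M_I)$, $\tau\mapsto\tau_I$. They are injective, because a spin structure on $M$ is determined by its restriction to the complement of the handlebodies. They are then bijective, because Y-surgery preserves $H^1(\,\cdot\,;\mathbb Z/2)$. The theorem follows by averaging Proposition 6.1 over $\mathcal T(M)$. ∎

*Proof of Theorem A.* For odd $m$ there are no trivalent graphs with $m$ vertices. Both spaces are then zero, since $\psi_m$ is onto.

For even $m$, apply Theorem B with $G=\pi$, for which the cover of $N$ is $S^3$. By Theorem B and (3), $Z_m$ induces a $\mathbb Q$-linear map from $\mathcal G_m(N)$ onto $\mathcal A_m(\pi)$. The space $\mathcal A_m(\pi)$ is finite-dimensional and $\psi_m$ is onto. Hence $\psi_m$ is an isomorphism. ∎

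This last argument does not depend on the sign convention for $\psi_m$. With our convention, $Z_m$ is the inverse of $\psi_m$.

## 8. The Θ-invariants

Let $N$ be spherical, $G=\pi$ and $m=2$. For $g\in\pi$, put $\bar g=g-|\pi|^{-1}\sum_{k\in\pi}k\in\operatorname{Ker}\varepsilon$.

We recall the definition of $\widehat Z_\Theta$ from [KW, §3]. Choose a closed $\operatorname{Ker}\varepsilon$-valued 2-form $\Xi$ on $\widehat C_2$ such that
$$\Xi(ax,by)=a\,\Xi(x,y)\,b^{-1}\quad(a,b\in\pi),\qquad \Xi|_{\{x=y\}}=\theta_\tau\,\bar1 .\tag{10}$$
Let square brackets denote the projection to $(\operatorname{Sym}^3\operatorname{Ker}\varepsilon)_{\pi\times\pi}$. The form $[\Xi^3]$ descends to $C_2(M)$, and
$$\widehat Z_\Theta(f)=\frac16\int_{C_2(M)}[\Xi^3]-\frac{h(\tau)}{24}\,[\bar1\cdot\bar1\cdot\bar1].$$
By [KW, §3], this is independent of $\Xi$ and $\tau$.

Let $\Theta(a,b,c)$ be the planar theta graph. Its matching joins $(1,k)$ to $(2,4-k)$ for $k=1,2,3$, with labels $a,b,c$. The sign of this matching is $+1$. The projection $q$ is given by
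$$q\,\Theta(a,b,c)=\tfrac12\Big([\bar a\cdot\bar b\cdot\bar c]+\big[\,\overline{a^{-1}}\cdot\overline{b^{-1}}\cdot\overline{c^{-1}}\,\big]\Big).$$

**Proposition 8.1.** *We have $\displaystyle\widehat Z_\Theta(f)=2q\,Z_2(f,\tau)-\frac{h(\tau)}{24}[\bar1\cdot\bar1\cdot\bar1]$.*

*Proof.* *Choice of propagator.* Let $\omega$ be an invariant propagator. For $g\ne1$, the sets $\Delta_g=\{(x,gx)\}$ are disjoint copies of $X$ in the interior of $C(X)$. The restriction of $\omega$ to $\Delta_g$ is closed, because $v$ is invariant. It is exact, because $H^2(X)=0$.

By subtracting the differential of a form supported near these submanifolds, we can make all these restrictions zero. Antisymmetrising, averaging and normalising preserve this property. So we may compute $Z_2(f,\tau)$ with a propagator for which every loop gives the zero form.

Put $\Xi(x,y)=\sum_g\omega(x,gy)\,\bar g$. This form is closed, since $\sum_g\bar g=0$. It satisfies (10), by invariance and by our choice of $\omega$.

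*The term $\gamma_0$.* Only theta graphs contribute. The six ways of pairing the half-edges at vertex 1 with those at vertex 2 contribute equally. So
$$\Phi_\omega(\gamma_0)=\frac1{12|\pi|^2}\sum_{a,b,c}\Phi_\omega(w_{12}^aw_{12}^bw_{12}^c)\;\Theta(a,b,c).$$
Exchanging the two vertices shows that the coefficient is unchanged when $a,b,c$ are all inverted. The covering $\widehat C_2\to C_2(M)$ has degree $|\pi|^2$. Hence
$$2q\,\Phi_\omega(\gamma_0)=\frac16\int_{C_2(M)}[\Xi^3].$$

*The term $\gamma_1$.* We show that $(1\otimes q)\gamma_1=0$. The map $\delta$ kills each dumbbell graph, because deleting the bridge leaves a component consisting of one idle vertex. For theta graphs, $dw_{12}^a$ is independent of $a$, while $\sum_aq\,\Theta(a,b,c)=0$. So $(1\otimes q)\delta\gamma_0=0$.

Thus $(1\otimes q)\gamma_1$ is a $\partial$-cycle. By Lemma 4.3, it is $\partial$ of a combination of admissible graphs with four edges, three unmarked vertices and one marked vertex. Such a graph is a square with one mark. By (7), $\partial$ kills it. Hence $(1\otimes q)\gamma_1=0$. ∎

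*Proof of Theorem C.* Let $Y$ be a null Y-link with $r\ge2$ components. Choose framings as in Lemma 7.1. The terms containing $h(\tau_I)$ then cancel in the alternating sum. Propositions 6.1 and 8.1 give
$$\widehat Z_\Theta[f,Y]=0\quad(r\ge3),\qquad \widehat Z_\Theta[f,Y]=2q\langle Y\rangle\quad(r=2).$$
Together with (3), this proves parts 1 and 2.

Since $q$ is onto, the values of $\widehat Z_\Theta$ span $\mathcal A_\Theta(\operatorname{Ker}\varepsilon)$. So the map $\varpi\mapsto\varpi\circ\widehat Z_\Theta$ is injective. Its image is $\mathcal I_\Theta(N)$ by [KW, Theorem 2]. This proves part 3. ∎
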